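\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\zero}{\underline{0}}

\begin{document}

\title{Complete Convergence for Attractive Growth Models without Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Complete convergence for growth models on $\Z^d$ is usually proved by intersecting the process with its dual, which requires additivity. We remove this requirement. For attractive multi-type growth models that are symmetric, irreducible and have only productive and destructive transitions, we show that the process converges in law from every finite configuration. Given survival the limit is always the same, namely the lowest non-trivial invariant measure. For models with diminishing returns, which include the additive models and the contact processes with concave birth rates, we show that this is the upper invariant measure, so that complete convergence holds from every configuration. With cooperation the two measures can differ, in every dimension $d\geq 2$ and already with two states.
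\end{abstract}

\section{Introduction}
The long-time behaviour of the contact process on $\Z^d$ is described by the complete convergence theorem \cite{crit,sis}. From any initial state, the law of the process tends to a mixture of the empty state and the upper invariant measure, weighted by the probabilities of extinction and survival. Foxall \cite{fox}, following the method of \cite{growth}, extended this theorem to additive growth models with several types. These proofs run the process forward from its initial state, run a dual process backward from the sites under observation, and show that the two meet. It is also shown in \cite{fox} that a multi-colour model has such a dual only if it is additive, and that additivity forbids any cooperation between individuals. Thus the method says nothing about mating or mutualism, and it fails even for simple birth rates that saturate. In this paper we determine what becomes of complete convergence when additivity is weakened to attractiveness.

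Some of the theory is known to carry over. Bezuidenhout and Gray \cite{bgray} extended the block construction of \cite{crit} to attractive spin systems and showed that the critical process dies out. Attractive systems also have a more complicated dual whose states are families of configurations \cite{graydual,ss}. Latz and Swart \cite{ls} proved convergence of this dual from homogeneous initial laws for a cooperative contact process, and deduced continuity of the survival probability. None of this gives a limit for the process itself. For example, Durrett and Yao \cite{dy} obtain a block construction for the symbiotic contact process, but remark that without an additive dual they cannot tell whether complete convergence holds. To our knowledge, there has been no general theorem saying that a surviving attractive model, started from a finite configuration, converges at all.

We begin by describing the models. The set of types $F$ is finite and partially ordered, with a least element $0$ and a greatest element $\top$. A site is \emph{active} if its type is not $0$, a configuration in $F^{\Z^d}$ is \emph{finite} if it has finitely many active sites, and $\zero$ is the configuration with none. Write $\Lambda_n=[-n,n]^d\cap\Z^d$. The dynamics is given by finitely many maps $e:F^{\Lambda_R}\to F^{\Lambda_R}$, each with a positive rate. For every site $x$, each map is applied at its rate to the pattern on $x+\Lambda_R$, and we then say that it is \emph{based} at $x$.

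Our terms follow \cite{fox}. The process is a \emph{growth model} if every map fixes the zero pattern and $\zero$ can be reached from every finite configuration. It is \emph{attractive} if every map preserves the order, and \emph{symmetric} if the maps and rates are invariant under reflection in each coordinate. A map is \emph{productive} if $e(\phi)\geq\phi$ for all $\phi$, and \emph{destructive} if $e(\phi)\leq\phi$ for all $\phi$. Since a lone individual may be unable to reproduce, we need one more term. A site $x$ is \emph{fertile} in $\eta$ if some productive map based at $x$ changes some configuration $\eta'\leq\eta$.

\begin{definition}
A model is \emph{admissible} if it is an attractive, symmetric growth model, each of its maps is productive or destructive, and the following hold.
\begin{itemize}
\item[(I)] From any finite configuration with a fertile site, one can reach a configuration above any given finite configuration.
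\item[(D)] Either every configuration other than $\zero$ has a fertile site, or some destructive map always empties the site at which it is based.
\end{itemize}
\end{definition}

Irreducibility in the sense of \cite{fox} implies (I) and the first alternative in (D). So the admissible models include the finite-range models of Foxall's complete convergence theorem, with additivity replaced by attractiveness. The second alternative in (D) lets in models where every birth needs two parents.

Let $\mathcal S$ be the event that $\eta_t$ has a fertile site for all $t$, and let $\sigma(\eta_0)$ be its probability. For finite $\eta_0$ this is the usual survival probability. The model \emph{survives} if $\sigma(\eta_0)>0$ for some finite $\eta_0$. Let $\delta_0$ be the point mass at $\zero$, and let $\nu$ be the upper invariant measure, which is the limit starting from all $\top$. \emph{Complete convergence} means that $\eta_t\Rightarrow(1-\sigma(\eta_0))\delta_0+\sigma(\eta_0)\nu$ for every $\eta_0$. Our main result is the following.

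\begin{theorem}\label{thmmain}
An admissible model that survives has a translation invariant stationary distribution $\nu_*$, with $\nu_*(\{\zero\})=0$, that has the following properties. Here $\sigma=\sigma(\eta_0)$.
\begin{itemize}
\item[(a)] For every finite $\eta_0$,
\begin{equation*}
\eta_t\Rightarrow(1-\sigma)\delta_0+\sigma\nu_* .
\end{equation*}
\item[(b)] Every stationary distribution that gives no mass to $\zero$ dominates $\nu_*$.
\item[(c)] For every $\eta_0$, each weak limit point of the law of $\eta_t$ lies, in the stochastic order, between $(1-\sigma)\delta_0+\sigma\nu_*$ and $(1-\sigma)\delta_0+\sigma\nu$.
\end{itemize}
In particular, complete convergence holds if and only if $\nu_*=\nu$.
\end{theorem}

The measure $\nu_*$ has a precedent. For the ordinary contact process on a general graph, Salzano and Schonmann \cite{salzano1,salzano2} constructed a second lowest extremal invariant measure from larger and larger finite initial sets, and proved convergence to it on transitive graphs. They had additivity and self-duality at their disposal.

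The argument that replaces duality is short. Fix an increasing observable, and consider the largest value that its expectation approaches, over all finite initial states and along any sequence of times. A single finite state nearly achieves this value at infinitely many times. A surviving process keeps recreating this state, so before time $t$ it has a great many chances to have done so at exactly one of the right moments. This forces the lower limit up to the upper limit.

It remains to decide when $\nu_*=\nu$. Let $\eta^A_t$ be the process started with type $\top$ on $A$ and $0$ elsewhere. A set function $h$ is \emph{submodular} if $h(A\cup B)+h(A\cap B)\leq h(A)+h(B)$. We say that a model has \emph{diminishing returns} if, for each $t>0$ and $a\in F$, the function $A\mapsto\PP(\eta^A_t(0)\nleq a)$ is submodular on finite sets.

\begin{theorem}\label{thmunique}
If an admissible model survives and has diminishing returns, then $\nu_*=\nu$, and so complete convergence holds.
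\end{theorem}

Additive models have diminishing returns, so this recovers Foxall's theorem in the survival case without using the dual. It also covers contact processes whose birth rate is a concave function of the number of occupied neighbours. This class goes back to Harris \cite{harris}, and its members need not be additive.

Without some such assumption the classical statement is false, and the restriction to finite configurations in Theorem \ref{thmmain}(a) is needed.

\begin{theorem}\label{thmtwo}
For every $d\geq2$ there is an admissible model with $F=\{0,1\}$ that survives and has $\nu_*\neq\nu$. For this model there are initial configurations from which $\eta_t$ does not converge in law.
\end{theorem}

The example is built on Toom's stability theorem \cite{toom}. We do not know whether $\nu_*$ and $\nu$ can differ when $d=1$. That question is a close relative of the positive rates problem for attractive systems, which Gray \cite{graypr} settled for nearest-neighbour spin systems. We also note that the model of \cite{dy} fails (I), since one species cannot produce the other, so it is not covered as it stands.

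Section \ref{secgraph} sets up the graphical method. Section \ref{secperc} adapts the construction of \cite{crit} to admissible models and shows that a surviving process stays close to every site. Theorem \ref{thmmain} is proved in Section \ref{secconv} and Theorem \ref{thmunique} in Section \ref{secunique}. Section \ref{secex} contains examples and the proof of Theorem \ref{thmtwo}.

\section{Graphical method and seeds}\label{secgraph}
From now until Section \ref{secex} we fix an admissible model that survives. Distances are measured in the supremum norm.

To each map and each site we attach an independent Poisson process of the appropriate rate. Its points are called \emph{marks}. Applying the maps at their marks constructs the process from all initial configurations at once, preserves the order, and gives a Feller process \cite{ips}. Adding a productive mark can only raise the configuration at later times, and adding a destructive mark can only lower it. Call an event \emph{decreasing} if it is preserved by removing productive marks and adding destructive ones. By the Harris inequality, decreasing events are positively correlated.

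Whether $x$ is fertile is an increasing function of the pattern on $x+\Lambda_R$. A fertile site lies within distance $R$ of an active site, and a productive mark at a site that is not fertile does nothing.

Let $\Delta_n$ be the configuration with type $\top$ on $\Lambda_n$ and $0$ elsewhere, and let $x+\Delta_n$ be its translate. When $n\geq R$ has been fixed, we say that $\eta$ has a \emph{seed} at $x$ if $\eta\geq x+\Delta_n$. The centre of a seed is fertile. The event that the process survives from some translate of a given finite configuration is translation invariant, so it has probability $0$ or $1$. It follows that
\begin{equation}\label{bigseed}
\sigma(\Delta_n)\to1\quad\textrm{as }n\to\infty.
\end{equation}

The process \emph{restricted} to $\Lambda_L$, denoted $\eta^{(L)}_t$, uses all destructive marks but only those productive marks based in $\Lambda_L$. It increases with $L$ and lies below $\eta_t$. If it starts with its active sites in $\Lambda_L$, then its active sites stay in $\Lambda_{L+R}$, its fertile sites stay in $\Lambda_{L+2R}$, and it depends only on the marks in $\Lambda_{L+2R}$. If a sequence of maps leads from a configuration to $\zero$, then by attractiveness so do its destructive members alone. Hence this restricted process dies out almost surely.

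\begin{lemma}\label{lemseed}
For all $n$ and $\rho\geq0$ there are an integer $K$ and an event $E$ of positive probability, determined by the marks in $\Lambda_K\times(0,1]$, with the following property. On $E$, every $\eta_0$ with a fertile site in $\Lambda_\rho$ gives $\eta_1\geq\Delta_n$. The same holds for $\eta^{(L)}_1$ if $L\geq K$.
\end{lemma}

\begin{proof}
Take $x\in\Lambda_\rho$ and a pattern on $x+\Lambda_R$ that makes $x$ fertile, and extend it by $0$. By (I), some finite sequence of maps takes it above $\Delta_n$, and we may omit the destructive maps from the sequence. There are finitely many choices of $x$ and of the pattern. Concatenate the corresponding sequences. Since productive maps never lower anything, the resulting sequence works for every configuration with a fertile site in $\Lambda_\rho$. Choose $K$ so that all sites involved lie in $\Lambda_{K-R}$. Let $E$ be the event that the marks of this sequence occur in order during $(0,1]$, and that no destructive mark is based in $\Lambda_K$ during that time.
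\end{proof}

\begin{lemma}\label{lemdie}
\begin{itemize}
\item[(a)] If $\eta_0$ has no fertile site, then $\eta_t$ never has one, and $\eta_t\Rightarrow\delta_0$. If $\eta_0$ is also finite, the process dies out almost surely.
\item[(b)] For each $M$ there is $c_M>0$ such that, from any finite configuration with at most $M$ fertile sites, the process dies out with probability at least $c_M$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) no productive map can act, so the process only decreases. Under the first alternative in (D) we have $\eta_0=\zero$. Under the second, each site is eventually emptied.

For (b), suppose first that the second alternative holds. With probability bounded below in terms of $M$, during $(0,1]$ no productive mark is based at an initially fertile site, and every site within distance $R$ of one is emptied. Then no fertile site is left, and (a) applies.

Under the first alternative each active site has a fertile site within distance $R$, so there are at most $M|\Lambda_R|$ active sites. Group them into clusters by linking sites at distance at most $2R$. Up to translation there are finitely many possible clusters, and no map involves two of them. Each is erased by a finite sequence of destructive maps. With probability bounded below in terms of $M$, these sequences all occur during $(0,1]$ and no productive mark is based within distance $R$ of an initially active site.
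\end{proof}

By part (b) and L\'evy's zero-one law, if $\eta_0$ is finite then the number of fertile sites tends to infinity almost surely on $\mathcal S$.

\section{Percolation and recurrence}\label{secperc}
The goal of this section is Proposition \ref{proprec}. The first two steps follow Bezuidenhout and Grimmett \cite{crit}, as presented in \cite[Section I.2]{sis}; see \cite{bgray} for attractive spin systems. We give the details, since we have several types and cannot trace activity along paths. An \emph{orthant} is a set $\{x:s_ix_i\geq0\textrm{ for all }i\}$ with $s_i\in\{-1,1\}$.

\begin{lemma}\label{lemstep}
For every $\epsilon>0$ there are integers $n\geq R$ and $\ell\geq2R$, a coordinate $k$ and a time $T$ such that the following hold for every orthant $O$, for the process started from $\Delta_n$ and restricted to $\Lambda_{2\ell}$.
\begin{itemize}
\item[(top)] For each $s\in[T/2,T]$, with probability at least $1-\epsilon$ there is a seed at time $s$ at some $x\in O\cap\Lambda_\ell$.
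\item[(side)] With probability at least $1-\epsilon$ there is a seed, at some time up to $T$, at some $x\in O\cap\Lambda_\ell$ with $|x_k|\geq\ell/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $\delta\in(0,1/4)$ with $\delta^{1/(d2^d)}<\epsilon/2$. By \eqref{bigseed}, choose $n\geq R$ with $\sigma(\Delta_n)>1-\delta^2$. Take $K$ and $E$ from Lemma \ref{lemseed} with $\rho=0$, and put $c=\PP(E)$. Choose $M'$ so large that
\begin{equation}\label{Mchoice}
(1-c)^{M'/(4K+1)^d}<\frac\epsilon2\quad\textrm{and}\quad\frac{2(4K+1)^d}{c^2M'}<\frac\epsilon2,
\end{equation}
and put $M=d2^dM'$. All processes below start from $\Delta_n$. For $L\geq n$, let $N(L,t)$ be the number of fertile sites of $\eta^{(L)}_t$, and let
\begin{equation*}
S(L,t)=\int_0^t\#\{\textrm{fertile sites of }\eta^{(L)}_s\textrm{ outside }\Lambda_L\}\,ds .
\end{equation*}

\emph{Step 1.} We claim that if $L_j$ and $T_j$ increase to infinity, then
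\begin{equation}\label{levy}
\limsup_j\PP\big(N(L_j,T_j)\leq M,\ S(L_j,T_j)\leq M\big)<\delta^2 .
\end{equation}
Let $\mathcal G_j$ be generated by the productive marks in $\Lambda_{L_j}$ and the destructive marks in $\Lambda_{L_j+2R}$, up to time $T_j$. The processes $\eta$ and $\eta^{(L_j)}$ agree until a productive mark outside $\Lambda_{L_j}$ falls on a fertile site of $\eta^{(L_j)}$. Given $\mathcal G_j$, the probability that this has not happened by time $T_j$ is $\exp(-rS(L_j,T_j))$, where $r$ is the total rate of the productive maps. So on the event in \eqref{levy}, the conditional probability of extinction given $\mathcal G_j$ is at least $e^{-rM}c_M$. By L\'evy's zero-one law, on $\mathcal S$ this event occurs for only finitely many $j$. This proves the claim.

\emph{Step 2.} There is $t_0$ such that, for each $t\geq t_0$, the probability that $\eta_t$ has at most $M$ fertile sites is less than $2\delta^2$, which is less than $\delta/2$. Let
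\begin{equation*}
T(L)=\inf\{t\geq t_0:\PP(N(L,t)\leq M)\geq\delta\}.
\end{equation*}
This is finite because $\eta^{(L)}$ dies out. It tends to infinity with $L$, because $\eta^{(L)}$ and $\eta$ agree on any bounded time interval with probability tending to $1$. By continuity in $t$, for large $L$ we have
\begin{equation}\label{topmany}
\PP(N(L,t)\leq M)\leq\delta\quad\textrm{for }t_0\leq t\leq T(L),
\end{equation}
with equality at $t=T(L)$. Apply \eqref{levy} along a sequence on which $T(L)$ increases. By the Harris inequality there are arbitrarily large $L$ with
\begin{equation}\label{sidemany}
\PP(S(L,T(L))\leq M)\leq\delta .
\end{equation}
Fix such an $L$ with $L\geq\max(n,2R,K)$ and $T(L)\geq2t_0+1$. Put $\ell=L+2R$ and $T=T(L)+1$.

\emph{Step 3.} Let $N_O(t)$ count the fertile sites of $\eta^{(L)}_t$ in $O$. Let $S_{O,k}$ be the part of $S(L,T(L))$ that comes from sites of $O$ with $|x_k|>L$. By symmetry, the Harris inequality and \eqref{topmany}, we have $\PP(N_O(t)\leq M')^{2^d}\leq\delta$ for $t_0\leq t\leq T(L)$. In the same way \eqref{sidemany} gives $\prod_{O,k}\PP(S_{O,k}\leq M')\leq\delta$, where the factors do not depend on $O$. Hence there is a $k$ such that, for every $O$ and every such $t$,
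\begin{equation}\label{orth}
\PP(N_O(t)\leq M')<\epsilon/2\quad\textrm{and}\quad\PP(S_{O,k}\leq M')<\epsilon/2 .
\end{equation}

\emph{Step 4.} Let $Y(x,t)$ be the indicator of $E$ translated to $(x+\Lambda_K)\times(t,t+1]$. If $x$ is fertile in $\eta^{(L)}_t$ and $Y(x,t)=1$, then $x\in\Lambda_\ell$ and $\eta^{(2\ell)}_{t+1}$ has a seed at $x$.

For (top), suppose $N_O(s-1)>M'$. Then at least $M'/(4K+1)^d$ of these fertile sites are at mutual distances greater than $2K$. Given the past, their variables $Y(x,s-1)$ are independent with mean $c$. So (top) follows from \eqref{Mchoice} and \eqref{orth}.

For (side), let $Z(x,t)$ be the indicator that $(x,t)$ contributes to $S_{O,k}$ and that the total contribution before time $t$ is less than $M'$. This process is adapted, and $\int\sum_xZ(x,t)\,dt=\min(S_{O,k},M')$. Put
\begin{equation*}
X=\int_0^{T(L)}\sum_xZ(x,t)\big(Y(x,t)-c\big)\,dt .
\end{equation*}
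Let $t<t'$. If $t'\geq t+1$ or $|x-x'|>2K$, then $Y(x',t')$ is independent of the triple $Z(x,t)$, $Y(x,t)$, $Z(x',t')$, so the product of the two corresponding terms of $X$ has mean zero. Otherwise the product is at most $Z(x,t)$. Therefore $\EE X^2\leq2(4K+1)^dM'$. If $S_{O,k}>M'$ and $ZY$ vanishes identically, then $X=-cM'$. By Chebyshev's inequality and \eqref{Mchoice}, this has probability less than $\epsilon/2$. Since $L\geq\ell/2$, (side) follows from \eqref{orth}.
\end{proof}

Next we chain these steps together. Given $k$ and $p$, \emph{oriented percolation} will mean that each bond from $(w,m)$ to $(w\pm e_k,m+1)$, for $w\in\Z^d$ and $m\geq0$, is open independently with probability $p$. This is a family of independent copies of planar oriented percolation. Let $Q_w=2\ell w+\Lambda_\ell$. Say that $(w,m)$ is \emph{reached} if there is an open path to it from some $(w_0,0)$ such that $\eta_0$ has a seed at a point of $Q_{w_0}$.

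\begin{proposition}\label{propblock}
For every $p<1$ there are $n$, $\ell$, $k$ and $\Theta>0$ such that, from any $\eta_0$, the process can be coupled with oriented percolation in the following way. If $(w,m)$ is reached, then $\eta_{m\Theta}$ has a seed at a point of $Q_w$. If in addition a bond out of $(w,m)$ is open, then $\eta_t$ has a fertile site in $2\ell w+\Lambda_{6\ell}$ for all $t\in[m\Theta,(m+1)\Theta]$.
\end{proposition}

\begin{proof}
Take the constants of Lemma \ref{lemstep} for a small $\epsilon$, and let $\Theta=10T$. Suppose there is a seed at a point of $Q_0$ at time $0$. We try to produce a seed at a point of $Q_{e_k}$ at time $\Theta$ by a sequence of steps. Each step restarts the restricted process from the current seed alone, at the stopping time when that seed appears.

First make side steps that increase coordinate $k$, until it is at least $\ell$, choosing the orthants so that the other coordinates move towards $0$. This takes at most four steps and leaves the seed in $Q_{e_k}$. The remaining time lies in $[6T,10T]$. Divide it into ten equal parts and make a top step in each, with the orthant pointing towards the centre of $Q_{e_k}$. The seed then stays in $Q_{e_k}$.

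The attempt fails with probability at most $14\epsilon$, and it uses only marks in $\Lambda_{6\ell}$. If it succeeds, there is a fertile site in $\Lambda_{6\ell}$ throughout $[0,\Theta]$, because a restricted process that has lost all its fertile sites cannot produce a seed. The same applies to $-e_k$.

Call $(w,m)$ \emph{good} if $Q_w$ holds no seed at time $m\Theta$, or if both attempts succeed from one such seed chosen by a fixed rule. Given the past up to time $m\Theta$, each $(w,m)$ is good with probability at least $1-28\epsilon$, and sets of indices $w$ at distance greater than $6$ are independent. By \cite{lss}, such a field dominates a product measure whose density tends to $1$ as $\epsilon\to0$. Apply this level by level, with $\epsilon$ so small that the density exceeds $1-(1-p)^2$. We can then arrange that $(w,m)$ is good whenever a bond out of it is open. The result follows by induction on $m$.
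\end{proof}

We use the following facts about supercritical planar oriented percolation \cite{oriperc}. The probability $\theta_p$ of an infinite path from a given point tends to $1$ as $p\to1$. Along even times, the set reached from a finite set $A$ converges in law to $(1-\alpha_A)\delta_\emptyset+\alpha_A\bar\nu$, where $\alpha_A$ is the survival probability and the upper invariant measure $\bar\nu$ has density $\theta_p$. Finally $\bar\nu(A\textrm{ is vacant})=1-\alpha_A$, and this tends to $0$ exponentially in $|A|$.

\begin{proposition}\label{proprec}
For every $\epsilon>0$ there is $\rho$ such that, for every $\eta_0$ and every $y\in\Z^d$,
\begin{equation*}
\limsup_{t\to\infty}\PP\big(\mathcal S\cap\{\eta_t\textrm{ has no fertile site in }y+\Lambda_\rho\}\big)\leq\epsilon .
\end{equation*}
\end{proposition}

\begin{proof}
By translating $\eta_0$ we may take $y=0$. Choose $p$ with $\theta_p^4\geq1-\epsilon$, take the constants of Proposition \ref{propblock}, and let $\rho=10\ell$. Let $V_t$ be the event that $\eta_t$ has a fertile site in $\Lambda_\rho$. If $(0,2m)$ is reached, then $V_t$ holds for all $t\in[(2m-2)\Theta,2m\Theta]$. Hence
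\begin{equation}\label{fromseed}
\liminf_{t\to\infty}\PP(V_t)\geq\theta_p^2\quad\textrm{if }\eta_0\geq\Delta_n .
\end{equation}

Now let $\eta_0$ be arbitrary. On $\mathcal S$ there is a fertile site at every integer time. By Lemma \ref{lemseed} and the conditional Borel--Cantelli lemma, almost surely on $\mathcal S$ a seed appears at some integer time, say first at the site $x$. By \eqref{fromseed} and Fatou's lemma, with conditional probability at least $\theta_p^2$ there is then a fertile site in $x+\Lambda_\rho$ at infinitely many integer times. In that case the same two lemmas show that a seed eventually appears at the origin. So a seed appears at the origin with probability at least $\theta_p^2\sigma(\eta_0)$.

Using \eqref{fromseed} once more gives $\liminf\PP(V_t)\geq\theta_p^4\sigma(\eta_0)\geq\PP(\mathcal S)-\epsilon$. By Lemma \ref{lemdie}(a) we have $\PP(V_t\setminus\mathcal S)\to0$, and the result follows.
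\end{proof}

\section{Convergence}\label{secconv}
Let $\mathcal F$ be the set of increasing functions $f:F^{\Z^d}\to[0,1]$ that depend on finitely many sites and have $f(\zero)=0$. Together with the constants these span the local functions, so they determine both weak convergence and the stochastic order. Write $P_tf(\zeta)$ for the expectation of $f(\eta_t)$ when $\eta_0=\zeta$, and define
\begin{equation*}
s(f)=\sup_n\ \limsup_{t\to\infty}\ \sup_{y\in\Z^d}P_tf(y+\Delta_n).
\end{equation*}
Thus $s(f)$ is the most that a finite population can achieve at late times, if we are free to choose the times and the starting place. The next lemma says that every surviving population achieves it, at all late times.

\begin{lemma}\label{lemmain}
For every $\eta_0$ and every $f\in\mathcal F$,
\begin{equation*}
\liminf_{t\to\infty}P_tf(\eta_0)\geq\sigma(\eta_0)\,s(f).
\end{equation*}
\end{lemma}

\begin{proof}
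We may assume that the right side is positive. Fix a small $\epsilon>0$ and take $\rho$ from Proposition \ref{proprec}. Choose $n$ so that $\sup_yP_tf(y+\Delta_n)>s(f)-\epsilon$ for an unbounded set of times $t$. Take $E$ from Lemma \ref{lemseed} for this $n$ and $\rho$, put $c=\PP(E)$, and choose $J$ with $(1-c)^{J/2}<\epsilon$. There are times $t_1>t_2>\dots>t_J$, with gaps of at least $1$, and sites $y_1,\dots,y_J$, such that
\begin{equation}\label{goodtimes}
P_{t_i}f(y_i+\Delta_n)>s(f)-\epsilon\quad\textrm{for }i=1,\dots,J.
\end{equation}
These are now fixed.

For $t>t_1+1$ put $u_i=t-t_i-1$, so that the intervals $(u_i,u_i+1]$ are disjoint and occur in the order of their indices. Say that trial $i$ is \emph{ready} if $\eta_{u_i}$ has a fertile site in $y_i+\Lambda_\rho$. Say that it \emph{succeeds} if it is ready and the translate of $E$ to $(y_i,u_i)$ occurs. In that case $\eta_{t-t_i}\geq y_i+\Delta_n$.

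By Proposition \ref{proprec} and Markov's inequality,
\begin{equation*}
\limsup_{t\to\infty}\PP\big(\mathcal S\cap\{\textrm{fewer than }J/2\textrm{ trials are ready}\}\big)\leq2\epsilon .
\end{equation*}
Given the past, a trial that is ready succeeds with probability $c$. So the probability that at least $J/2$ trials are ready and none succeeds is at most $(1-c)^{J/2}$. Altogether,
\begin{equation*}
\liminf_{t\to\infty}\PP(\textrm{some trial succeeds})\geq\sigma(\eta_0)-3\epsilon .
\end{equation*}

The event that $i$ is the first successful trial is determined by time $t-t_i$. By the Markov property, attractiveness and \eqref{goodtimes}, the conditional expectation of $f(\eta_t)$ given this event is at least $s(f)-\epsilon$. Since $f\geq0$, summing over $i$ gives
\begin{equation*}
\liminf_{t\to\infty}P_tf(\eta_0)\geq(\sigma(\eta_0)-3\epsilon)(s(f)-\epsilon).
\end{equation*}
Let $\epsilon\to0$.
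\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
Let $\eta_0$ be finite and fix $u>0$. Then $\eta_u$ is finite, so it lies below some $\Delta_n$, and $\limsup_tP_tf(\eta_u)\leq s(f)$. If $\eta_u$ has no fertile site, then $P_tf(\eta_u)\to0$ by Lemma \ref{lemdie}(a). By the Markov property and Fatou's lemma,
\begin{equation*}
\limsup_{t\to\infty}P_tf(\eta_0)\leq\PP(\eta_u\textrm{ has a fertile site})\,s(f).
\end{equation*}
Letting $u\to\infty$ and using Lemma \ref{lemmain}, we find that
\begin{equation}\label{limit}
\lim_{t\to\infty}P_tf(\eta_0)=\sigma(\eta_0)\,s(f)\quad\textrm{for all }f\in\mathcal F.
\end{equation}

So the law of $\eta_t$ converges, and by the Feller property its limit is stationary. By \eqref{bigseed}, the limits obtained from $\Delta_n$ converge as $n\to\infty$ to a stationary distribution $\nu_*$ with $\int f\,d\nu_*=s(f)$. It is translation invariant because $s$ is. Now \eqref{limit} is statement (a). Proposition \ref{proprec}, applied to $\Delta_n$ with $n\to\infty$, shows that under $\nu_*$ there is a fertile site in $\Lambda_\rho$ with probability at least $1-\epsilon$. Hence $\nu_*(\{\zero\})=0$.

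The lower bound in (c) is Lemma \ref{lemmain}. The upper bound follows by conditioning on $\eta_u$ as above, since $\limsup_tP_tf(\zeta)\leq\int f\,d\nu$ for every $\zeta$.

For (b), let $\mu$ be stationary with $\mu(\{\zero\})=0$. By Lemma \ref{lemdie}(a) and stationarity, the $\mu$-measure of the configurations without a fertile site is at most $\mu(\{\zero\})$, so it is zero. The stationary process therefore has a fertile site at every integer time, and $\sigma=1$ almost everywhere with respect to $\mu$. By Lemma \ref{lemmain} and Fatou's lemma, $\int f\,d\mu=\liminf_t\int P_tf\,d\mu\geq s(f)$.

If $\nu_*=\nu$, then complete convergence follows from (c). The converse follows from (a).
\end{proof}

\begin{remark}
Symmetry and the Harris inequality were used only to prove Proposition \ref{proprec}. The argument of this section needs just attractiveness, translation invariance, and the conclusions of Lemma \ref{lemseed}, Lemma \ref{lemdie}(a) and Proposition \ref{proprec}. It therefore applies to any other attractive growth model for which those conclusions are available.
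\end{remark}

\section{Diminishing returns}\label{secunique}
For $q\in[0,1]$ let $\pi_q$ be the product measure under which each site has type $\top$ with probability $q$, and type $0$ otherwise. We will show that the limit starting from $\pi_q$ is $\nu_*$ for all small $q>0$. Diminishing returns make the dependence on $q$ concave, and this carries the conclusion all the way to $q=1$.

If $q>0$, then $\sigma(\eta_0)=1$ for $\pi_q$-almost every $\eta_0$. Indeed, for large $n$, the event that $\eta_0$ contains a translate of $\Delta_n$ from which the process survives is translation invariant and has positive probability. So by Lemma \ref{lemmain} and Fatou's lemma,
\begin{equation}\label{prodlower}
\liminf_{t\to\infty}\int P_tf\,d\pi_q\geq\int f\,d\nu_*\quad\textrm{for }q>0\textrm{ and }f\in\mathcal F.
\end{equation}

For the opposite inequality we need two published results. A measure on $\{0,1\}^{\Z}$ is \emph{downward FKG} if it is positively associated after conditioning any finite set of sites to be vacant. Van den Berg, H\"aggstr\"om and Kahn \cite{bhk} show that in directed bond percolation the set reached from a source is positively associated, given that it avoids a fixed set. It follows that $\bar\nu$ is downward FKG. Liggett and Steif \cite{lsteif} show that a translation invariant downward FKG measure dominates the product measure of density $q$ if, for each $j$, the probability that $j$ consecutive sites are vacant is at most $(1-q)^j$. Thus $\bar\nu$ dominates a product measure of positive density.

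\begin{lemma}\label{lemdom}
There is $q_0>0$ such that $\nu_*$ dominates $\pi_{q_0}$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{propblock} with a supercritical $p$. Let $H(w)$ be the indicator that there is a seed at a point of $Q_w$. This is an increasing local function of the configuration. Start the process from $\Delta_j$, let time tend to infinity along even multiples of $\Theta$, and then let $j\to\infty$. By Theorem \ref{thmmain}(a) and the convergence theorem for oriented percolation, under $\nu_*$ the field $H$ dominates a family of independent copies of $\bar\nu$, one for each parity class of each line parallel to $e_k$. So $H$ dominates an independent field of positive density.

Now run the process from $\nu_*$ for one unit of time. Partition $\Z^d$ into the cells $C_w=2\ell w+(-\ell,\ell\,]^d$. By Lemma \ref{lemseed} there are translates $E_w$ of a single event such that, if $H(w)=1$ and $E_w$ occurs, then all of $C_w$ has type $\top$ at time $1$.

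Let $b$ be the length of the sequence of maps in the proof of that lemma. Let $G_v$ be the event that no destructive mark is based in $C_v$ during $(0,1]$, and that every productive map occurs at every site of $C_v$ in each of $b$ equal subintervals of $(0,1]$. The events $G_v$ are independent, with a common probability $g>0$. There is a $D$ such that $E_w$ occurs whenever $G_v$ occurs for all $v\in w+\Lambda_D$.

Give each pair $(w,v)$ with $v\in w+\Lambda_D$ an independent coin with success probability $g/|\Lambda_D|$. We can couple these with the marks so that $G_v$ occurs whenever some coin $(\cdot,v)$ succeeds. Then $E_w$ occurs whenever all the coins $(w,\cdot)$ succeed, and the latter events are independent.

Hence at time $1$ the set of full cells dominates an independent field of some density $q_1>0$. A configuration whose cells are independently full with probability $q_1$ dominates $\pi_{q_0}$, where $q_0=q_1/(2\ell)^d$. Since $\nu_*$ is stationary, the lemma follows.
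\end{proof}

\begin{proof}[Proof of Theorem \ref{thmunique}]
Fix $a\in F$, let $f$ be the indicator of $\{\eta(0)\nleq a\}$, and put $g_t(q)=\int P_tf\,d\pi_q$. By Lemma \ref{lemdom} and attractiveness, $g_t(q)\leq\int f\,d\nu_*$ for $q\leq q_0$. Together with \eqref{prodlower} this gives
\begin{equation}\label{flat}
\lim_{t\to\infty}g_t(q)=\int f\,d\nu_*\quad\textrm{for }0<q\leq q_0.
\end{equation}

Next, $g_t$ is concave. To see this, let $h(A)=\PP(\eta^A_t(0)\nleq a)$, and let $A$ contain each site of $\Lambda_j$ independently with probability $q$. The second derivative of $\EE h(A)$ in $q$ is the sum, over ordered pairs $x\neq y$ in $\Lambda_j$, of the expectation of
\begin{equation*}
h(A'\cup\{x,y\})-h(A'\cup\{x\})-h(A'\cup\{y\})+h(A'),\qquad A'=A\setminus\{x,y\}.
\end{equation*}
Each term is at most $0$ by submodularity. By the Feller property, $\EE h(A)\to g_t(q)$ as $j\to\infty$.

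Since $g_t$ is concave and increasing,
\begin{equation*}
g_t(1)\leq g_t(q_0)+\frac{2}{q_0}\big(g_t(q_0)-g_t(q_0/2)\big).
\end{equation*}
As $t\to\infty$ the left side tends to $\int f\,d\nu$, and by \eqref{flat} the right side tends to $\int f\,d\nu_*$. Since $\nu_*\leq\nu$, the two measures give the same probability to $\{\eta(0)\leq a\}$ for every $a$. By M\"obius inversion on $F$ they have the same one-site marginals. In an ordered coupling of $\nu_*$ and $\nu$ the two configurations must then agree at every site.
\end{proof}

\section{Examples}\label{secex}
We first give models to which Theorem \ref{thmunique} applies, then models with cooperation, and finally the example for Theorem \ref{thmtwo}. When $F=\{0,1\}$ we identify a configuration with its set of occupied sites.

\subsection{Additive Models}
In an additive model, $\eta^A_t(0)$ is the join of $\eta^{\{x\}}_t(0)$ over $x\in A$. So $\eta^A_t(0)\nleq a$ if and only if $A$ meets the random set $\{x:\eta^{\{x\}}_t(0)\nleq a\}$. The probability of meeting a random set is submodular, so the model has diminishing returns.

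\subsection{Concave Birth Rates}
Let $b$ be an increasing, submodular function on the subsets of $\Lambda_R\setminus\{0\}$. Suppose that it is invariant under the coordinate reflections, vanishes on the empty set, and is positive on each nearest neighbour of the origin. Let occupied sites die at rate $1$, and let a vacant site $x$ become occupied at rate $b_x(\eta)=b((\eta-x)\cap\Lambda_R\setminus\{0\})$. If $0=b_0<b_1<\dots$ are the values of $b$, we use at rate $b_j-b_{j-1}$ the map that occupies $x$ when $b_x\geq b_j$. The model is then admissible.

That it has diminishing returns is essentially Harris's subadditivity property \cite{harris}. To check it, we couple four copies $\alpha,\beta,U,I$, started from $A$, $B$, $A\cup B$ and $A\cap B$, so that
\begin{equation}\label{four}
U\subseteq\alpha\cup\beta\quad\textrm{and}\quad I\subseteq\alpha\cap\beta .
\end{equation}
All four use the same deaths. At each site $x$ take a Poisson process of birth marks, each carrying a label $u\geq0$, with Lebesgue intensity in time and label. Put $m=b_x(\alpha\cap\beta)$. The copies $\alpha$, $U$ and $I$ give birth at a mark when $u$ is below their own birth rate. The copy $\beta$ does so when
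\begin{equation*}
u\in[0,m]\cup[\,b_x(\alpha),\ b_x(\alpha)+b_x(\beta)-m\,].
\end{equation*}
Each copy has the correct rates. While \eqref{four} holds we have $b_x(I)\leq m$ and $b_x(U)\leq b_x(\alpha)+b_x(\beta)-m$. So a mark used by $I$ is used by both $\alpha$ and $\beta$, and a mark used by $U$ is used by at least one of them. Thus \eqref{four} persists, and $\PP(0\in U_t)+\PP(0\in I_t)\leq\PP(0\in\alpha_t)+\PP(0\in\beta_t)$. By Theorem \ref{thmunique}, complete convergence holds whenever the model survives.

For instance, take $d\geq2$ and the birth rate $\lambda\min(n(x),2)$, where $n(x)$ is the number of occupied nearest neighbours. This model is not additive. An additive birth rate is a positive combination of indicators that the occupied set meets a given set, so its third differences are non-negative. Here the third difference at the empty set, taken over three neighbours, is $\lambda(2-6+3)<0$.

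\subsection{Cooperative Reproduction}
In the cooperative contact process of \cite{ls}, individuals die at a constant rate, and a vacant site is filled either by a single neighbour or by two neighbours acting together. If the death rate and the rate of single-parent births are positive, the model is admissible.

For a model in which cooperation is obligatory, let individuals die at rate $1$, and let a vacant site $x$ be filled at rate $\lambda$ for each occupied neighbour $y$ of $x$ and each occupied neighbour $z$ of $y$. A configuration has a fertile site exactly when it contains an adjacent pair, and an adjacent pair can grow to cover any box. So (I) and the second alternative in (D) hold.

In both models, Theorem \ref{thmmain} shows that whenever the process survives it converges from every finite set, and that the limit given survival does not depend on that set.

\subsection{A Model with Two Phases}
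Let $d\geq2$. Put $\varphi_x(\eta)=1$ if both of the sites $x+e_2\pm e_1$ are occupied or both of the sites $x-e_2\pm e_1$ are occupied, and $\varphi_x(\eta)=0$ otherwise. Observe that $\varphi_x=0$ if both of $x+e_1\pm e_2$ are vacant, or if both of $x-e_1\pm e_2$ are vacant. Given $\epsilon\in(0,1)$ and an integer $L$, use the following maps at each site $x$:
\begin{itemize}
\item at rate $1$, $x$ becomes occupied if $\varphi_x=1$,
\item at rate $1$, $x$ becomes vacant if $\varphi_x=0$,
\item at rate $\epsilon$, $x$ becomes occupied if some site of $x+\Lambda_L$ is occupied, and
\item at rate $\epsilon$, $x$ becomes vacant.
\end{itemize}
This model is admissible. We call the marks of the last two maps \emph{noise}. The first two maps close up holes vertically and erase islands horizontally.

We use the following case of Toom's theorem \cite{toom}. Let $U_1,U_2\subset\Z^2$ be finite sets with disjoint convex hulls. Let each point of $\Z^2\times\{0,1,\dots\}$ be a \emph{fault} independently with probability $\gamma$. Put $X_m(w)=1$ if $(w,m)$ is not a fault and either $m=0$, or $X_{m-1}\equiv1$ on $w+U_1$, or $X_{m-1}\equiv1$ on $w+U_2$. Then $\sup_m\PP(X_m(0)=0)\to0$ as $\gamma\to0$. Continuous-time versions of this theorem are known \cite{bramsongray}, but the reduction below is all we need.

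\begin{proof}[Proof of Theorem \ref{thmtwo}]
We first show that there are $\epsilon>0$ and $q>0$, not depending on $L$, such that along some sequence of times tending to infinity
\begin{equation}\label{twophase}
\PP(\eta_t(0)=1)\geq\tfrac23\textrm{ starting from }\pi_1,\qquad\PP(\eta_t(0)=1)\leq\tfrac13\textrm{ starting from }\pi_q .
\end{equation}
We work in the plane spanned by $e_1$ and $e_2$, which feels the rest of $\Z^d$ only through the noise.

Suppose there is no noise and the half-plane $\{x_2\geq N\}$ is occupied at time $0$. It then stays occupied. A site below it is occupied for good once it receives a mark of the first kind after its two upper diagonal neighbours are occupied for good. From a site with $0\leq x_2<N$ there are at most $2^N$ upward diagonal paths to the half-plane. The waiting time along each is a sum of at most $N$ independent exponential variables of mean $1$. So the site is occupied at time $10N$, except with probability at most $2^N(10e^{-9})^N\leq e^{-N}$.

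Without noise a site depends only on itself and its four diagonal neighbours. Counting chains of marks gives an integer $M$ such that, with probability tending to $1$ as $N\to\infty$, the state of $[0,N)^2$ at time $10N$ depends only on the initial states and marks within distance $MN$ of it.

Tile the plane by the blocks $Nw+[0,N)^2$. Let
\begin{equation*}
U_1=\{u:|u_1|\leq M,\ 1\leq u_2\leq M\},\qquad U_2=-U_1 .
\end{equation*}
Take $N$ large, and then $\epsilon$ so small that noise is unlikely within distance $MN$ of a block during a period of length $10N$. By the last two paragraphs and symmetry, the following holds outside an event of arbitrarily small probability. If the blocks indexed by $w+U_1$, or those indexed by $w+U_2$, are full at time $10Nm$, then block $w$ is full at time $10N(m+1)$. The exceptional events depend only on the marks, and their range of dependence is bounded in terms of $M$. By \cite{lss} they are dominated by independent faults of small probability. Toom's theorem now gives the first half of \eqref{twophase}.

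The second half is proved in the same way, exchanging the two axes and the two states. Blocks that are not empty at time $0$ count as faults, and these are rare if $q$ is small.

By \eqref{twophase} the density of $\nu$ is at least $2/3$. Once we know that the model survives, \eqref{prodlower} shows that the density of $\nu_*$ is at most $1/3$. For survival, tile $\Z^d$ by cubes of side $\lfloor L/2\rfloor$. A non-empty cube becomes empty at rate at most $2$. An empty cube next to a non-empty one becomes non-empty at rate at least $\epsilon\lfloor L/2\rfloor^d$. For large $L$ the non-empty cubes therefore dominate a supercritical contact process.

It remains to find a configuration from which the law does not converge. Let $f(\eta)=\eta(0)$, and let $a_t$ be the value of $P_tf$ at the full configuration. Then $P_tf\leq a_t$ everywhere, and $a_t$ decreases to a limit $a_\infty\geq2/3$. Let $\zeta$ be a configuration with finitely many vacant sites. Starting from the full configuration, $\eta_1\leq\zeta$ with some probability $c>0$. So
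\begin{equation*}
a_t-a_{t+1}\geq c\,\big(a_t-P_tf(\zeta)\big),
\end{equation*}
which shows that $P_tf(\zeta)\to a_\infty$. On the other hand, if $\zeta$ is finite then $\lim_tP_tf(\zeta)\leq1/3$ by Theorem \ref{thmmain}(a).

Both kinds of configuration are dense, and each $P_tf$ is continuous. So for every $j$ the two sets
\begin{equation*}
\{\zeta:P_tf(\zeta)<2/5\textrm{ for some }t>j\}\quad\textrm{and}\quad\{\zeta:P_tf(\zeta)>3/5\textrm{ for some }t>j\}
\end{equation*}
are open and dense. By the Baire category theorem some $\zeta$ lies in all of them, and for this $\zeta$ the function $t\mapsto P_tf(\zeta)$ has no limit.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bhk}
J.~van den Berg, O.~H\"aggstr\"om and J.~Kahn.
\newblock Some conditional correlation inequalities for percolation and related processes.
\newblock {\em Random Structures and Algorithms}, 29:417--435, 2006.

\bibitem{bgray}
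C.~Bezuidenhout and L.~Gray.
\newblock Critical attractive spin systems.
\newblock {\em Annals of Probability}, 22(3):1160--1194, 1994.

\bibitem{crit}
C.~Bezuidenhout and G.~Grimmett.
\newblock The critical contact process dies out.
\newblock {\em Annals of Probability}, 18(4):1462--1482, 1990.

\bibitem{bramsongray}
M.~Bramson and L.~Gray.
\newblock A useful renormalization argument.
\newblock In {\em Random Walks, Brownian Motion, and Interacting Particle Systems}, pages 113--152. Birkh\"auser, 1991.

\bibitem{oriperc}
R.~Durrett.
\newblock Oriented percolation in two dimensions.
\newblock {\em Annals of Probability}, 12(4):999--1040, 1984.

\bibitem{growth}
R.~Durrett and R.H.~Schonmann.
\newblock Stochastic growth models.
\newblock In {\em Percolation Theory and Ergodic Theory of Infinite Particle Systems}, pages 85--119. Springer, 1987.

\bibitem{dy}
R.~Durrett and D.~Yao.
\newblock The symbiotic contact process.
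\newblock {\em Electronic Journal of Probability}, 25, 2020. arXiv:1904.02213.

\bibitem{fox}
E.~Foxall.
\newblock Duality and complete convergence for multi-type additive growth models.
\newblock {\em Advances in Applied Probability}, 48(1):32--51, 2016. arXiv:1410.4809.

\bibitem{graypr}
L.~Gray.
\newblock The positive rates problem for attractive nearest neighbor spin systems on $\Z$.
\newblock {\em Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete}, 61:389--404, 1982.

\bibitem{graydual}
L.~Gray.
\newblock Duality for general attractive spin systems with applications in one dimension.
\newblock {\em Annals of Probability}, 14(2):371--396, 1986.

\bibitem{harris}
T.E.~Harris.
\newblock Contact interactions on a lattice.
\newblock {\em Annals of Probability}, 2(6):969--988, 1974.

\bibitem{ls}
J.N.~Latz and J.M.~Swart.
\newblock Monotone duality of interacting particle systems.
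\newblock arXiv:2312.00595, 2023.

\bibitem{ips}
T.M.~Liggett.
\newblock {\em Interacting Particle Systems}.
\newblock Springer, 1985.

\bibitem{sis}
T.M.~Liggett.
\newblock {\em Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}.
\newblock Springer, 1999.

\bibitem{lss}
T.M.~Liggett, R.H.~Schonmann and A.M.~Stacey.
\newblock Domination by product measures.
\newblock {\em Annals of Probability}, 25(1):71--95, 1997.

\bibitem{lsteif}
T.M.~Liggett and J.E.~Steif.
\newblock Stochastic domination: the contact process, Ising models and FKG measures.
\newblock {\em Annales de l'Institut Henri Poincar\'e, Probabilit\'es et Statistiques}, 42(2):223--243, 2006.

\bibitem{salzano1}
M.~Salzano and R.H.~Schonmann.
\newblock The second lowest extremal invariant measure of the contact process.
\newblock {\em Annals of Probability}, 25(4):1846--1871, 1997.

\bibitem{salzano2}
M.~Salzano and R.H.~Schonmann.
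\newblock The second lowest extremal invariant measure of the contact process II.
\newblock {\em Annals of Probability}, 27(2):845--875, 1999.

\bibitem{ss}
A.~Sturm and J.M.~Swart.
\newblock Pathwise duals of monotone and additive Markov processes.
\newblock {\em Journal of Theoretical Probability}, 31:932--983, 2018.

\bibitem{toom}
A.L.~Toom.
\newblock Stable and attractive trajectories in multicomponent systems.
\newblock In {\em Multicomponent Random Systems}, pages 549--575. Dekker, 1980.

\end{thebibliography}
\end{document}
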